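# A short proof that subalgebras of Cohen algebras need not be Cohen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koppelberg and Shelah proved that, for every $\kappa\ge\omega_2$, the Cohen algebra $\mathbb C_\kappa$ has a complete regular subalgebra of $\pi$-weight $\kappa$ which is not Cohen. We give a short elementary proof using a different example. We represent $\mathbb C_\kappa$ as the regular open algebra of a space of integer matrices, and take the sets that are invariant under adding a constant to a column. These automatically form a complete regular subalgebra. A computation in a single column shows that it is not Cohen.

## 1. Introduction

Let $\mathbb C_\kappa=\mathrm{RO}(2^\kappa)$ be the algebra of regular open subsets of the Cantor cube. As in [KS], a Boolean algebra is *Cohen* if its completion is isomorphic to a product of at most countably many algebras $\mathbb C_\lambda$, where each $\lambda$ is infinite or $0$. The *$\pi$-weight* of an algebra is the least size of a dense subset. A *complete regular subalgebra* of a complete algebra, or *complete subalgebra* for short, is a subalgebra closed under arbitrary joins.

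**Theorem** (Koppelberg–Shelah [KS]). *For every cardinal $\kappa\ge\omega_2$, the algebra $\mathbb C_\kappa$ has a complete regular subalgebra of $\pi$-weight $\kappa$ which is not Cohen.*

The bound $\omega_2$ is optimal [Ko, Proposition 5.4].

### Previous proofs

Koppelberg and Shelah define a forcing that adds $\kappa$ eventually different functions. They show that it is not Cohen by a club argument about relative $\pi$-weights. They embed it into $\mathbb C_\kappa$ by introducing three more forcings and finding isomorphic dense subsets of two iterations.

The simplest earlier proof known to me is Zapletal's [Z, §2], which also appears in Balcar–Jech–Zapletal [BJZ, Theorem 5.1]. It too uses a forcing for eventually different functions, and has three steps:

1. Represent the forcing as a finite support iteration, and establish the separativity and density of the iterands.
2. Construct and verify a projection onto the forcing from a Cohen poset, using a generic labelling of the tree $\omega^{<\omega}$.
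3. Refute an isomorphism with the Cohen algebra by a closure argument and a comparison of quotient forcings.

Kamburelis [Ka] also gave new proofs of results of Koppelberg and Shelah. I have not been able to consult those proofs, so the detailed comparison here is with [KS], [Z] and [BJZ].

### What is new

The example is new, to my knowledge. It is the fixed-point algebra of an explicit sequence of commuting automorphisms of $\mathbb C_\kappa$. Thus **there is no embedding to construct and no regularity to verify**. The same automorphisms give a direct proof that the algebra is not Cohen (Lemma 2).

The proof uses no auxiliary forcing notions, iterations, quotients or clubs, and no characterization theorem for Cohen algebras. Beyond the basic properties of regular open algebras, its only outside input is that a product of separable spaces satisfies the countable chain condition.

Several ingredients come from earlier work. Lemma 1 is a local form of the easy direction of the characterization of Cohen algebras due to Koppelberg and Bandlow; compare [BJZ, Lemma 3.3]. The obstruction is of the kind found in [KS, Proposition 3.4]: two conditions, each omitting one of two indices, cannot enforce a constraint linking those indices. The device of allowing finitely many exceptional values is also in [KS]. We choose the two indices by the classical free-set argument. Golshani [G] uses that argument, together with the characterization of Cohen algebras, to show that forcing with finite triangle-free graphs on at least $\aleph_2$ vertices is not Cohen.

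## 2. Supports

In $\mathrm{RO}(Y)$ the operations are
$$u\wedge v=u\cap v,\qquad -u=Y\setminus\operatorname{cl}u,\qquad \bigvee_i u_i=\operatorname{int}\operatorname{cl}\bigcup_i u_i .$$
Passing to a dense subspace of $Y$ does not change $\mathrm{RO}(Y)$ up to isomorphism.

Let $Y=Z^I$, where $Z$ is separable. A set $S\subseteq I$ *supports* $u\subseteq Y$ if membership of $y$ in $u$ depends only on $y{\restriction}S$. We use two standard facts.

* **(S1)** The regular open sets supported by $S$ form a complete subalgebra of $\mathrm{RO}(Y)$. Indeed, unions, complements, interiors and closures of sets supported by $S$ are supported by $S$.
* **(S2)** Every regular open set $u$ has a countable support. Indeed, a maximal disjoint family of basic open subsets of $u$ is countable, by the countable chain condition [E, 2.3.18]. Each member has finite support, and $u$ is the interior of the closure of their union.

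The following is the only property of Cohen algebras that we need.

**Lemma 1.** *Let $D$ be a complete Cohen algebra. To each countable $A\subseteq D$ one can assign a countable $A^*\subseteq D$ so that the following holds. If $e\neq0$ belongs to the complete subalgebra generated by two countable sets $A_0$ and $A_1$, then*
$$0<u\wedge v\le e\quad\text{for some } u\in A_0^*,\ v\in A_1^* .$$

*Proof.* First let $D=\mathrm{RO}(2^I)$. For a finite partial function $p$ from $I$ to $2$, put $N_p=\{x\in2^I:p\subseteq x\}$. By (S2), choose a countable set $S(A)$ supporting every member of $A$, and let
$$A^*=\{N_p:\operatorname{dom}p\subseteq S(A)\}.$$
By (S1), $e$ is supported by $S(A_0)\cup S(A_1)$. So $e$ contains some $N_p$ with $\operatorname{dom}p\subseteq S(A_0)\cup S(A_1)$. Take $u=N_{p\restriction S(A_0)}$ and $v=N_{p\restriction S(A_1)}$.

If $D$ is a countable product of such algebras, apply this construction to the projection of $A$ to each factor. Let $A^*$ be the union of the resulting sets, with each factor regarded as an ideal of $D$. Given $e$, find $u$ and $v$ in a factor where $e$ is nonzero. ∎

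## 3. The example

Fix $\kappa\ge\omega_2$. Call the integers $0$ and $1$ *bits*, and let
$$X=\{x\in\mathbb Z^\omega : x(n)\text{ is a bit for all but finitely many }n\}.$$
Give $X$ the topology whose basic open sets are
$$[s]=\{s^\frown c: c\in2^\omega\},\qquad s\in\mathbb Z^{<\omega}.$$
Thus a basic open set prescribes finitely many entries *and requires all later entries to be bits*. Any two of these sets are nested or disjoint.

The sets $[s]$ for which $s$ is empty or ends in a non-bit partition $X$ into $\aleph_0$ clopen Cantor sets. Hence $X\cong\omega\times2^\omega$, which is homeomorphic to $2^\omega$ with one point removed. So $X^\kappa$ is homeomorphic to a dense subspace of $(2^\omega)^\kappa\cong2^\kappa$, and
$$\mathrm{RO}(X^\kappa)\cong\mathbb C_\kappa .$$

Regard $y\in X^\kappa$ as a matrix, with entry $y_\alpha(n)$ in row $\alpha<\kappa$ and column $n<\omega$. Let $T_n:X^\kappa\to X^\kappa$ add $1$ to every entry of column $n$. This is a homeomorphism: on each row it is a bijection permuting the sets $[s]$ with $|s|>n$, and these form a base of $X$. Define
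$$B=\{u\in\mathrm{RO}(X^\kappa): T_n[u]=u\text{ for all }n<\omega\}.$$
Homeomorphisms preserve complements and arbitrary joins of regular open sets. Therefore **$B$ is a complete regular subalgebra of $\mathrm{RO}(X^\kappa)$.**

For $\alpha<\kappa$ and $n<\omega$, the sets
$$a_{\alpha,n}=\{y:y_\alpha(n)>y_0(n)\},\qquad b_{\alpha,n}=\{y:y_\alpha(n)<y_0(n)\}$$
are clopen and invariant, so they belong to $B$.

Say that a set *ignores row $\alpha$* if it is supported by $\kappa\setminus\{\alpha\}$.

**Lemma 2.** *Let $0<\alpha<\beta<\kappa$. Suppose that $u,v\in B$ intersect, that $u$ ignores row $\beta$, and that $v$ ignores row $\alpha$. Then $u\cap v$ meets $a_{\alpha,n}\cap b_{\beta,n}$ for some $n$.*

*Proof.* Choose $y\in u\cap v$ and a basic neighbourhood of $y$,
$$W=\{z:z_\gamma\in[s_\gamma]\text{ for all }\gamma\in F\}\subseteq u\cap v,$$
where $F\subseteq\kappa$ is finite. Fix $n$ with $n\ge|s_\gamma|$ for all $\gamma\in F$.

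For integers $i,j,k$, let $y[i,j,k]$ be obtained from $y$ by rewriting column $n$: put $i$ in row $\alpha$, put $j$ in row $\beta$, and put $k$ in every other row. If $i,j,k$ are bits, then $y[i,j,k]\in W\subseteq u\cap v$.

* We have $y[1,0,0]\in u$. Since $u$ ignores row $\beta$, we get $y[1,-1,0]\in u$.
* We have $y[1,0,1]\in v$. Since $v$ ignores row $\alpha$, we get $y[2,0,1]\in v$. Applying $T_n^{-1}$ gives $y[1,-1,0]\in v$.

So $y[1,-1,0]\in u\cap v\cap a_{\alpha,n}\cap b_{\beta,n}$. ∎

## 4. Proof of the theorem

**$B$ is not Cohen.** Suppose it is, and apply Lemma 1 to $D=B$. For $\gamma<\kappa$ put
$$A_\gamma=\{a_{\gamma,n},\,b_{\gamma,n}:n<\omega\}.$$
By (S2), there is a countable set of rows $R_\gamma\subseteq\kappa$ supporting every member of $A_\gamma^*$. Since $\kappa\ge\omega_2$, we can choose first $\beta$ and then $\alpha$ with
$$\beta\in\kappa\setminus\Big(\omega_1\cup\bigcup_{\gamma<\omega_1}R_\gamma\Big),\qquad \alpha\in\omega_1\setminus(R_\beta\cup\{0\}).$$
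Then $0<\alpha<\beta$, every member of $A_\alpha^*$ ignores row $\beta$, and every member of $A_\beta^*$ ignores row $\alpha$.

The element
$$e=-\bigvee_{n<\omega}(a_{\alpha,n}\cap b_{\beta,n})$$
belongs to the complete subalgebra of $B$ generated by $A_\alpha$ and $A_\beta$. It is nonzero, because it contains the nonempty open set $\{y: y_0,y_\alpha,y_\beta\in[\emptyset]\}$. Indeed, on this set rows $0,\alpha,\beta$ consist of bits, and three bits cannot satisfy $y_\beta(n)<y_0(n)<y_\alpha(n)$.

Lemma 1 gives $u\in A_\alpha^*$ and $v\in A_\beta^*$ with $\emptyset\ne u\cap v\subseteq e$. By Lemma 2, $u\cap v$ meets some $a_{\alpha,n}\cap b_{\beta,n}$. That set is disjoint from $e$, a contradiction.

**$B$ has $\pi$-weight $\kappa$.** The space $X^\kappa$ has a base of $\kappa$ nonempty clopen sets. For each of them take the least element of $B$ containing it, which exists because $B$ is closed under arbitrary meets. These elements are dense in $B$, so the $\pi$-weight is at most $\kappa$.

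Conversely, let $E\subseteq B\setminus\{0\}$ have size less than $\kappa$, and let $0\ne w\in B$. Since $\max(|E|,\aleph_0)<\kappa$, (S2) gives a row $\alpha\neq0$ that is ignored by $w$ and by every member of $E$. A nonempty set ignoring row $\alpha$ meets both $a_{\alpha,0}$ and its complement, since the entry $y_\alpha(0)$ can be changed freely. Thus $w\cap a_{\alpha,0}$ is a nonzero element of $B$ that includes no member of $E$. So $E$ is not dense below $w$.

Hence $B$, and indeed each relative algebra $B{\restriction}w$ with $w\ne0$, has $\pi$-weight exactly $\kappa$. This proves the theorem, including the uniform-density form stated in [BJZ]. ∎
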